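\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\S{\mathbb S}\def\om{\omega}\def\ve{\varepsilon}\def\vk{\varkappa}
\def\rd{\,\mathrm d}\def\dd{\mathfrak d}\def\ls{\lesssim}\def\gs{\gtrsim}
\def\AR{\mathcal A}\def\CR{\mathcal C}\def\DR{\mathcal D}\def\ER{\mathcal E}
\def\FR{\mathcal F}\def\HR{\mathcal H}\def\LR{\mathcal L}\def\QR{\mathcal Q}
\def\nm#1{\|#1\|}\def\av#1{\left\langle#1\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quantitative rigidity for the CKN equation]{Quantitative rigidity for the Caffarelli--Kohn--Nirenberg equation: optimal dependence on the dimension and the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

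\begin{abstract}
We determine how the stability of critical points of the Caffarelli--Kohn--Nirenberg inequality depends on its parameters. Let $n=d/(1+a-b)$ be large, and let $\mu$ measure the distance of the weights from the Felli--Schneider curve. Throughout the symmetry region, a nonnegative function whose energy stays away from zero and below that of two bubbles satisfies
\[
\min\Bigl\{\mu,\frac{n-d}{\sqrt n}\Bigr\}\,\dd+\frac{b-a}{d}\,\dd^3\le Cn\,\Gamma .
\]
Here $\Gamma$ is the Euler--Lagrange residual, $\dd$ is the distance to the bubbles, and $C$ is independent of $a$, $b$ and $d$. Below an explicit energy threshold the minimum can be replaced by $\mu$. We prove matching upper bounds. For fixed weights the optimal orders are $d^{-1}$, $d^{-2}$ and $d^{-3}$ in the subcritical, critical and degenerate cases. Near the critical line the best constant changes order at the threshold, and above it the spectral gap no longer determines the constant. The proof uses no compactness argument for the constants, no rearrangement and no linearization at a bubble.
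\end{abstract}
\maketitle

\section{Introduction}

A sharp inequality can be stable in two senses. A function may almost attain the best constant, or it may almost solve the Euler--Lagrange equation. The second hypothesis gives less information, because an approximate solution need not be an approximate minimizer. It is also the one that arises for Palais--Smale sequences and gradient flows. For the Caffarelli--Kohn--Nirenberg (CKN) inequality, Li and Wei \cite{LW} found the dimensional order of the stability constants in the first sense. We treat the second sense, uniformly in the weights.

\subsection{The equation, bubbles and symmetry}
Let
\[
d\ge3,\qquad a<a_c:=\frac{d-2}2,\qquad a\le b<a+1,\qquad n:=\frac d{1+a-b}\ge d,\qquad q:=\frac{2n}{n-2}.
\]
The CKN inequality \cite{CKN} bounds $\nm{|x|^{-b}f}_q^2$ by $E_a(f):=\int_{\R^d}|x|^{-2a}|\nabla f|^2\rd x$. Its nonnegative critical points solve
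\begin{equation}\label{eq}
-\dv(|x|^{-2a}\nabla f)=|x|^{-bq}f^{q-1}.
\end{equation}
The positive radial solutions of finite energy are the dilations $W_\lambda$ of one explicit function $W$. We call them \emph{bubbles}. Put
\[
\vk:=\frac{4(d-1)}{(q^2-4)(a_c-a)^2}.
\]
The Felli--Schneider curve is $\vk=1$, and the bubbles are unstable for $\vk<1$ \cite{CW,FS}. Dolbeault, Esteban and Loss \cite{DEL} proved that for $\vk\ge1$ the bubbles are optimizers. They also proved rigidity: if $\vk\ge1$ and $(a,b)\ne(0,0)$, then \eqref{eq} has no other positive solution of finite energy. We assume $\vk\ge1$ throughout.

Normalize the energy norm by $\nm f^2:=E_a(f)/E_a(W)$. For $f\ge0$ define
\[
\begin{aligned}
\dd(f)&:=\inf_{\lambda>0}\nm{f-W_\lambda},\\
\Gamma(f)&:=\sup_{\nm\varphi=1}\frac1{E_a(W)}\int_{\R^d}\bigl(|x|^{-2a}\nabla f\cdot\nabla\varphi-|x|^{-bq}f^{q-1}\varphi\bigr)\rd x .
\end{aligned}
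\]
A quantitative form of rigidity is a bound for $\dd$ in terms of $\Gamma$.

\subsection{Stability and dependence on the dimension}
Bianchi and Egnell \cite{BE} proved that the Sobolev deficit controls the squared distance to the optimizers. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that the constant has order $d^{-1}$. See \cite{ZZ26} for the dimensional question with other gradient exponents. For the CKN inequality, the remainder is quadratic when $\vk>1$ \cite{WW1} and quartic when $\vk=1$ \cite{FP}. For fixed weights, Li and Wei \cite{LW} obtained the orders $d^{-1}$ in the subcritical case, $d^{-2}$ on the line $a=b>0$, and $d^{-3}$ on the Felli--Schneider curve.

The theory for critical points begins with Struwe's compactness theorem \cite{St}. For the Sobolev equation, Ciraolo, Figalli and Maggi \cite{CFM} proved a linear estimate for one bubble. Several bubbles were treated in \cite{FG,DSW}, and fractional and dual versions in \cite{DK,CLT}. For \eqref{eq}, Wei and Wu \cite{WW1} obtained a linear one-bubble estimate in the non-degenerate case. On the Felli--Schneider curve the sharp law is $\dd^3\le C\Gamma$ \cite{WW2,ZZ24}. These results on \eqref{eq} are proved for fixed parameters and give no information on the size of the constants.

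\subsection{Main results}
The following quantities govern the problem:
\[
\mu:=\min\{1,\vk-1\},\qquad \zeta:=\frac{b-a}d=\frac{n-d}{nd},\qquad E_*:=\vk^{(n-1)/2}.
\]

\begin{theorem}\label{thm:main}
For every $\eta\in(0,\frac12]$ there are $n_0$ and $C$, depending only on $\eta$, with the following property. Let $d\ge3$, $\vk\ge1$ and $n\ge n_0$. If $f\ge0$ and $\eta\le\nm f^2\le2-\eta$, then
\begin{equation}\label{main1}
\min\Bigl\{\mu,\frac{n-d}{\sqrt n}\Bigr\}\,\dd(f)+\zeta\,\dd(f)^3\le Cn\,\Gamma(f).
\end{equation}
If in addition $\nm f^2\le(1-\eta)E_*$, then
\begin{equation}\label{main2}
\mu\,\dd(f)+\zeta\,\dd(f)^3\le Cn\,\Gamma(f).
\end{equation}
\end{theorem}

Since $n\ge d$, the theorem covers the entire symmetry region in every dimension $d\ge n_0$. No closeness to a bubble is assumed. The energy level $2$ cannot be crossed, as a sum of two distant bubbles shows.

To state optimality, define for $1<M<2$ and $j\in\{1,3\}$
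\[
c_j(M):=\inf\Bigl\{\frac{\Gamma(f)}{\dd(f)^j}:\ f\ge0,\ \tfrac12\le\nm f^2\le M,\ \dd(f)>0\Bigr\}.
\]

\begin{theorem}\label{thm:sharp}
Let $\eta\in(0,\frac12]$, $1+\eta\le M\le2-\eta$, $d\ge3$, $\vk\ge1$ and $n\ge n_0(\eta)$. With implied constants depending only on $\eta$,
\[
\begin{aligned}
c_1(M)&\asymp\frac\mu n&&\text{if }M\le(1-\eta)E_*,\\
c_1(M)&\asymp\frac1n\min\Bigl\{\mu,\frac{n-d}{\sqrt n}\Bigr\}&&\text{if }M\ge(1+\eta)E_*,\\
c_3(M)&\asymp\frac{\zeta}{n}&&\text{if }\vk=1 .
\end{aligned}
\]
\end{theorem}

The number $\mu/n$ is the order of the spectral gap at a bubble. The second line shows that this gap can be much larger than the best constant. The cause is concentration at a point away from the origin, which becomes possible at the energy $E_*$.

\begin{corollary}\label{cor}
Fix $M\in(1,2)$ and let $d\to\infty$.
\begin{enumerate}
\item If $a<b<a+1$ are fixed, then $c_1(M)\asymp d^{-1}$.
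\item If $a=b>0$ is fixed, then $c_1(M)\asymp d^{-2}$ for $M<e^{2a}$, whereas $c_1(M)=0$ for $M>e^{2a}$.
\item If $a<0$ is fixed and $b$ follows the Felli--Schneider curve, then $c_3(M)\asymp|a|\,d^{-3}$.
\end{enumerate}
\end{corollary}

Residual estimates imply deficit estimates; see Lemma \ref{lem:ekeland}. In large dimensions, Corollary \ref{cor} therefore contains the three lower bounds of \cite{LW} for nonnegative functions. We do not treat bounded $n$, several bubbles, or the region $\vk<1$.

\subsection{Comparison with deficit stability and strategy of proof}
The arguments of \cite{DEFFL,LW} move a function towards an optimizer without increasing its energy. A small residual is not preserved along such a path. We make the rigidity proof quantitative instead.

First we replace $f$ by a nearby smooth function whose residual is controlled in $L^2$ and $L^\infty$. This function defines a weighted conformal metric. Because its volume is below two, the metric satisfies a Poincar\'e inequality with a dimension-free constant.

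We then use an identity of Obata type \cite{Ob}. For exact solutions this identity, and the integrations by parts on the sphere that go with it, are due to \cite{DEL}; see also \cite{BV}. We keep the error term, and the main work is to bound it by the quantities that the identity controls. Both $\mu$ and $\zeta$ may be tiny, so no error can be absorbed into their terms. The key step applies the Poincar\'e inequality to the center of the bubble that best fits the function at each point. This center is an analogue of Epstein's envelope map \cite{Ep}. A quantitative $P$-function method was used for the critical $p$-Laplace equation in \cite{CG}, in fixed dimension and with a non-sharp exponent.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s2} contains the regularization and the basic estimates, and Section \ref{s3} the rigidity identity. Sections \ref{s4} and \ref{s5} treat functions without and with concentration and prove Theorem \ref{thm:main}. Section \ref{s6} proves the upper bounds.

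\section{The cylinder setting}\label{s2}

\subsection{Normalization}
Put $u(t,\om)=e^{(a_c-a)t}f(e^t\om)$, rescale $t$, and multiply $u$ by a constant. This leads to the cylinder $\CR=\R\times\S^{d-1}$ with the metric
\[
g=\mathrm dt^2+k^{-1}g_{\S^{d-1}},\qquad k:=\frac{(n-2)^2}{4(a_c-a)^2}=\vk\,\frac{n-1}{d-1}\ge1 .
\]
The symbols $\nabla,\Delta$ refer to $g$, and $\nabla_\om,\Delta_\om$ are their spherical parts. Let $\mathrm d\om$ be the uniform probability measure, and set
\[
\gamma_n:=\int_\R\cosh^{-n}t\rd t,\qquad \mathrm d\nu:=\gamma_n^{-1}\mathrm dt\rd\om,\qquad
\LR:=-\frac4{n(n-2)}\Delta+\frac{n-2}n,\qquad\theta:=q-2 .
\]
Then $\nm u^2=\int u\LR u\rd\nu$, and $\Gamma(u)$ is the dual norm of $\LR u-u^{q-1}$. The bubbles are the translates of $B=(\cosh t)^{-(n-2)/2}$. The sharp inequality of \cite{DEL} reads
\begin{equation}\label{sob}
\nm u_{L^q(\nu)}\le\nm u\qquad(\vk\ge1).
\end{equation}

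Until the end of Section \ref{s5}, $u$ is as in Theorem \ref{thm:main}. The signs $\ls,\gs,\asymp$ hide constants that depend only on $\eta$. We fix $\ve$ with $n\Gamma(u)<\ve\le\ve_0$ and prove the estimates with $\ve$ in place of $n\Gamma(u)$. This is enough, since $\dd(u)\le3$ and $\mu,\zeta\le1$. The numbers $\ve_0(\eta)$ and $1/n_0(\eta)$ will be decreased finitely many times.

\subsection{Regularization of the residual}

\begin{lemma}\label{lem:reg}
There is a smooth function $w>0$ with $\nm{w-u}\ls\ve$ and
\[
\LR w=Kw^{q-1},\qquad K=1+\frac{2\tau}n,\qquad|\tau|\ls1,\qquad\int\tau^2w^q\rd\nu\ls\ve^2 .
\]
The function $P:=w^{-2/(n-2)}$ is comparable to $\cosh t$, and each of its derivatives is $O(\cosh t)$. The constants in this last sentence may depend on all the data.
\end{lemma}

\begin{proof}
Choose $v=\varphi+\delta B$, with $0\le\varphi\in C_c^\infty(\CR)$ and $\delta>0$, such that $\nm{v-u}\le\ve$ and $n\Gamma(v)\le\ve$. With $\kappa=C_0/n$, define
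\[
\Phi(z):=\int_0^{|z|}\Bigl(1+\kappa\,\frac{v-r}{v+r}\Bigr)r^{q-1}\rd r,\qquad
\FR(w):=\frac12\nm w^2-\int\Phi(w)\rd\nu .
\]
We may assume $q\le3$. For $z\ge0$ and $z_*=\max\{z,v\}$,
\[
\begin{aligned}
\Phi(z)-\Phi(v)-v^{q-1}(z-v)
&=\int_v^z(r^{q-1}-v^{q-1})\rd r-\kappa\int_v^zr^{q-1}\frac{r-v}{r+v}\rd r\\
&\le\frac12\Bigl(q-1-\frac\kappa{32}\Bigr)z_*^\theta(z-v)^2 .
\end{aligned}
\]
The last integral was bounded below by keeping only the half of the interval adjacent to $z_*$. Fix a universal $C_0$ such that $(q-1-\kappa/32)3^\theta\le1-1/n$.

If $w\ge0$ and $\nm{w-v}_{L^q}\le1$, then $\nm{\max\{w,v\}}_{L^q}\le3$. H\"older's inequality and \eqref{sob} give
\begin{equation}\label{coer}
\FR(w)-\FR(v)\ge\frac1{2n}\nm{w-v}^2-\frac\ve n\nm{w-v}.
\end{equation}

Minimize $\FR$ on the set $\{\nm{w-v}_{L^q}\le1\}$. Taking absolute values preserves this set and the value of $\FR$. By \eqref{coer} there is thus a minimizing sequence $w_j\ge0$ with $\nm{w_j-v}\le2\ve$. We may assume that $w_j\to w$ weakly and almost everywhere. We have $\Phi(z)=(1-\kappa)|z|^q/q+\Phi_1(z)$ with $0\le\Phi_1(z)\le v|z|^{q-1}$, so $\int\Phi_1(w_j)$ converges by Vitali's theorem. The Br\'ezis--Lieb lemma gives
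\[
\FR(w_j)=\FR(w)+\tfrac12\nm{w_j-w}^2-\tfrac{1-\kappa}q\nm{w_j-w}_{L^q}^q+o(1)\ge\FR(w)+o(1),
\]
by \eqref{sob} and $\nm{w_j-w}\le4\ve\le1$.

Hence $w$ is an interior minimizer, $\nm{w-v}\le2\ve$, and $w\ne0$. It solves the stated equation with
\[
\tau=\frac{C_0}2\,\frac{v-w}{v+w}.
\]
Since $\tau^2w^q\ls w^\theta(w-v)^2$, the integral bound follows from \eqref{sob}.

By elliptic regularity \cite{Tr} and the strong maximum principle, $w$ is smooth and positive and tends to zero as $|t|\to\infty$. Exponential barriers show that $w$ is comparable to $B$. As $v=\delta B$ for large $|t|$, Schauder estimates on slabs of unit length bound all derivatives of $w/B$.
\end{proof}

\subsection{The conformal structure}
Define
\[
\begin{gathered}
\mathrm dV:=w^q\mathrm d\nu=P^{-n}\mathrm d\nu,\qquad Dh:=P\nabla h,\\
\Delta_Vh:=P^n\dv(P^{2-n}\nabla h),\qquad \ER(h):=\frac1n\int|Dh|^2\rd V .
\end{gathered}
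\]
Thus $\int h_1\Delta_Vh_2\rd V=-\int Dh_1\cdot Dh_2\rd V$. We write $\nm\cdot_p$ for the norm of $L^p(V)$, $|V|$ for the total mass, and $\bar h$ for the mean of $h$. In particular $\nm\tau_2\ls\ve$ and $|V|=\nm u^2+O(\ve)$.

All functions integrated against $V$ below grow at most like a power of $\cosh t$ that is independent of $n$. For large $n$, therefore, all integrals converge and integrations by parts produce no boundary terms.

The equation for $w$ and \eqref{sob} give
\begin{equation}\label{sobV}
\nm h_q^2\le\nm{hw}^2=\theta\,\ER(h)+\int Kh^2\rd V .
\end{equation}

\begin{lemma}\label{lem:poin}
One has $\nm{h-\bar h}_2^2\ls\ER(h)$.
\end{lemma}

\begin{proof}
Suppose that $\nm h_2=1$ and that $h$ vanishes outside a set $\Sigma$. Jensen's inequality and \eqref{sobV} yield
\[
\frac2n\int h^2\log h^2\rd V\le\log\nm h_q^2\le\nm h_q^2-1\le\theta\,\ER(h)+\frac2n\int\tau h^2\rd V .
\]
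A second use of Jensen's inequality gives $q\,\ER(h)\ge-\log\int_\Sigma e^\tau\rd V$. If $V(\Sigma)\le|V|/2$, then
\[
\int_\Sigma e^\tau\rd V\le1-\frac\eta2+O(\ve)\le1-\frac\eta4 .
\]
For general $h$, apply this to the positive and negative parts of $h$ minus its median.
\end{proof}

The same proof applies to $w=B$, for which $K=1$ and $|V|=1$.

Next put
\[
S:=|\nabla_\om P|^2,\qquad N:=\frac{|\nabla P|^2+1-P^2}{2P},\qquad H:=\nabla^2P-P\,\mathrm dt\otimes\mathrm dt-Ng,\qquad\AR:=PH .
\]
The equation for $w$ and the definition of $N$ give
\begin{equation}\label{tau}
\tau=P(\Delta P-P-nN),\qquad\nabla N=P^{-1}H\nabla P-\nabla_\om P .
\end{equation}
For a function $\phi(t)$ with $\phi''=\phi$, define
\[
G:=\phi/P,\qquad F:=\phi\,(N+P)-\phi'P_t,\qquad U:=\phi\nabla P-\phi'P\,\partial_t=-P^2\nabla G .
\]
Direct differentiation shows that the symmetric part of $\nabla U$ is $\phi\,(H+Ng)$, and that
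\begin{equation}\label{U}
\dv U=\phi\,(\Delta P-P),\qquad P^{-1}U\cdot\nabla P=\phi N+F-G,\qquad\nabla F=P^{-1}HU .
\end{equation}
Since $\Delta_VG=-\dv U+nP^{-1}U\cdot\nabla P$, we obtain
\begin{equation}\label{FG}
\begin{gathered}
2FG=|DG|^2+G^2+\phi^2-\phi'^2,\\
DF=-\AR\,DG,\qquad\Delta_VG=n(F-G)-\tau G .
\end{gathered}
\end{equation}

From now on $G,F$ correspond to $\phi=\cosh t$, and $G_\pm,F_\pm$ to $\phi=e^{\pm t}$. By \eqref{FG}, $F_\pm>0$ and $|DG_\pm|\le F_\pm$. Moreover $F=(F_++F_-)/2$ and $F_+F_-=1+S+N^2$. The \emph{local center} $y:=\frac12\log(F_+/F_-)$ therefore satisfies
\begin{equation}\label{center}
F=\sqrt{1+S+N^2}\,\cosh y,\qquad|Dy|\le|\AR| .
\end{equation}
If $w$ is the bubble centered at $t_0$, then $y\equiv t_0$.

\begin{lemma}\label{lem:max}
For any choice of the origin of $t$, the number $\lambda:=\sup G$ satisfies
\[
\lambda\ls\bar G,\qquad\nm{G-\bar G}_2\ls\frac\lambda{\sqrt n}.
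\]
In addition, $\int(P^4+P^2|\nabla P|^2)\rd V\ls\int P^2\rd V\ls1$.
\end{lemma}

\begin{proof}
By \eqref{FG},
\[
\Delta_V\log G=\Bigl(\frac n2-1\Bigr)|D\log G|^2+\frac n2\,(G^{-2}-K).
\]
Testing with $G^p$, $p\ge1$, gives $\int G^p|D\log G|^2\rd V\le\int KG^p\rd V$. The case $p=2$ and Lemma \ref{lem:poin} give the bound for $G-\bar G$. Applying \eqref{sobV} to $G^{p/2}$, we get
\[
\nm G_{pq/2}^p\le\Bigl(1+\frac Cn\Bigr)\Bigl(1+\frac{3p^2}{n^2}\Bigr)\nm G_p^p .
\]
Iterate along $p_j=(q/2)^j$. We have $\sum_j1/p_j=n/2$ and
\[
\sum_j\frac1{p_j}\log\Bigl(1+\frac{3p_j^2}{n^2}\Bigr)\ls\sum_{p_j\le n}\frac{p_j}{n^2}+\sum_{p_j>n}\frac1{\sqrt{np_j}}\ls1 .
\]
Hence $\lambda\ls\nm G_1$. For the last assertion, test
\[
\Delta_V\log P=\frac n2K-\frac{n-2}2\,\bigl(P^2+|\nabla P|^2\bigr)
\]
with $1$ and with $P^2$.
\end{proof}

\section{The rigidity identity}\label{s3}

\begin{proposition}\label{prop:obata}
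With $\rho:=k(d-2)-(n-2)$, one has
\begin{equation}\label{obata}
\int GP^2\bigl(|H|^2+(n-d)N^2+\rho S\bigr)\rd V=\frac1n\int G\tau^2\rd V-\frac{n-1}n\int\tau\,\Delta_VG\rd V .
\end{equation}
\end{proposition}

\begin{proof}
The Ricci curvature of $g$ equals $k(d-2)$ in the spherical directions and vanishes along the axis. Commuting derivatives and using \eqref{tau}, we find
\[
\operatorname{tr}H=\frac\tau P+(n-d)N,\qquad\dv(P^{1-n}H)=P^{1-n}\Bigl(\nabla\frac\tau P+\rho\nabla_\om P\Bigr).
\]
The integral of $\dv(P^{1-n}HU)$ vanishes. Since $\phi P^{1-n}\mathrm d\nu=GP^2\mathrm dV$, the left side of \eqref{obata} therefore equals
\[
-\int\phi N\tau\rd V-\int P^{1-n}\,U\cdot\nabla\frac\tau P\rd\nu .
\]
By an integration by parts and \eqref{U}, the last integral is $\int\tau\,(\Delta_VG-\phi N-F+G)\rd V$. It remains to insert $F-G=(\Delta_VG+\tau G)/n$.
\end{proof}

The coefficient $\rho$ may be negative. As in \cite{DEL}, this is compensated on each sphere $\{t\}\times\S^{d-1}$. Put
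\[
\ell:=d-1,\qquad m:=n-1,\qquad\sigma:=1-\frac\ell m,\qquad Y:=N-\frac{\Delta_\om P}m,
\]
and let $L$ be the trace-free part of $\nabla_\om^2P$. Splitting $H$ into blocks gives
\begin{equation}\label{blocks}
|H|^2+(n-d)N^2=H_{tt}^2+2|\nabla_\om P_t|^2+mY^2+|L|^2+\frac\sigma\ell(\Delta_\om P)^2 .
\end{equation}
For fixed $t$ write $\av h:=\int hP^{-m}\rd\om$.

\begin{lemma}\label{lem:sphere}
On every sphere,
\begin{align}
\av{(\Delta_\om P)^2}&\ls\av{|L|^2+\vk nS+n^2S^2P^{-2}},\label{sph1}\\
\av{|L|^2+\tfrac\sigma\ell(\Delta_\om P)^2+\rho S}&\gs\av{|L|^2+(\vk-1)nS+\zeta n^2S^2P^{-2}}.\label{sph2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi$ be the trace-free part of $\nabla_\om P\otimes\nabla_\om P/P$, and put $Z:=\av{S^2P^{-2}}$. Then $\av{|\Xi|^2}=\frac{\ell-1}\ell Z$. Integration by parts and Bochner's formula give
\[
\begin{aligned}
\av{L:\Xi}&=\tfrac{m+1}2Z-\tfrac{\ell+2}{2\ell}\av{P^{-1}S\Delta_\om P},\\
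\av{|L|^2}+k(\ell-1)\av S&=\tfrac{\ell-1}\ell\av{(\Delta_\om P)^2}-\tfrac{3m}2\av{P^{-1}S\Delta_\om P}+\tfrac{m(m+1)}2Z .
\end{aligned}
\]
Eliminating the mixed term and using $k\ell=\vk m$, we obtain
\[
\av{(\Delta_\om P)^2}=\frac\ell{\ell-1}\av{|L|^2}+\vk m\av S+\frac{m(m+1)\ell}{\ell+2}Z-\frac{3m\ell^2}{(\ell-1)(\ell+2)}\av{L:\Xi}.
\]
This proves \eqref{sph1}. It also shows that the left side of \eqref{sph2} equals
\[
(n-2)(\vk-1)\av S+A_1+A_2-\frac{3\sigma m\ell}{(\ell-1)(\ell+2)}\av{L:\Xi},
\]
where
\[
A_1:=\Bigl(1+\frac\sigma{\ell-1}\Bigr)\av{|L|^2},\qquad A_2:=\frac{\sigma m(m+1)}{\ell+2}Z=\frac d{d+1}\,\zeta n^2Z .
\]
By the Cauchy--Schwarz inequality, the square of the term with $\Xi$ is at most
\[
\frac{9\sigma\ell}{(\ell-1+\sigma)(\ell+2)}\,A_1A_2\le\frac94A_1A_2 .
\]
That term is thus at most $\frac34(A_1+A_2)$ in absolute value.
\end{proof}

\section{Approximate solutions without concentration}\label{s4}

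In this section we assume that
\begin{equation}\label{nc}
\int P^2\rd V\ge c_0,
\end{equation}
where $c_0=c_0(\eta)>0$ is the constant fixed in Section \ref{s5}. The integral equals $\int w^2\rd\nu$.

\subsection{Pointwise bounds}

\begin{lemma}\label{lem:bounds}
After a translation in $t$, one has $\bar y=0$ and $G\asymp1$ on $\CR$. In particular, $P\gs1$.
\end{lemma}

\begin{proof}
First choose the origin so that $\bar t=0$. Since $\ER(t)=\frac1n\int P^2\rd V$, Lemmas \ref{lem:poin} and \ref{lem:max} give $V(|t|>1)\ls1/n$. By \eqref{nc} and $\int P^4\rd V\ls1$, we have $P\gs1$ on a set of measure $\gs1$. Hence $G\ls1$ on a set of measure $\gs1$. Lemma \ref{lem:max} now gives $\lambda\ls\bar G\ls1+\lambda/\sqrt n$, so $\lambda\ls1$.

For the lower bound we use a consequence of Wang's logarithmic Harnack inequality \cite{Wa}. On a closed manifold of nonnegative Ricci curvature, the kernel of $e^{r\Delta}$ relative to the normalized volume is at least $\exp(-\mathrm{diam}^2/2r)$. Our sphere has diameter at most $\pi$. With $\beta=(n-2)/2$, the kernel of $(-\Delta+\beta^2)^{-1}$ relative to $\mathrm dt\rd\om$ is therefore at least
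\[
\int_0^\infty\frac{e^{-\beta^2r}}{\sqrt{4\pi r}}\exp\Bigl(-\frac{(t-t')^2+2\pi^2}{4r}\Bigr)\rd r\ge\frac{e^{-\beta(|t|+|t'|+5)}}{2\beta}.
\]
Since $K\ge\frac12$ and $\gamma_n\asymp n^{-1/2}$, there is a universal $c>0$ such that
\[
G^\beta=\frac wB\ge c^n\int Bw^{q-1}\rd\nu=c^n\int G^{-\beta}\rd V\ge c^n\lambda^{-\beta}|V| .
\]
Thus $G\gs1$.

Finally, $|y|\le2F$ by \eqref{center}, and $\int F\rd V=\int G(1+\tau/n)\rd V\ls1$ by \eqref{FG}. So $|\bar y|\ls1$. Moving the origin to $\bar y$ replaces $y$ by $y-\bar y$ and changes $G$ by a factor between $e^{-|\bar y|}$ and $e^{|\bar y|}$.
\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{prop:nc}
Under \eqref{nc}, one has $\mu\,\dd(w)+\zeta\,\dd(w)^3\ls\ve$.
\end{proposition}

\begin{proof}
Use the origin given by Lemma \ref{lem:bounds}. Put $s:=|DG|^2$ and note that $G^2S\le s$. All integrals in Steps 1--4 are taken with respect to $V$. Define
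\[
\begin{gathered}
X:=n\int S,\qquad J:=n\int P^2S,\qquad R:=n\int Ss,\qquad I:=n\int s,\\
T:=n\nm s_2,\qquad\Theta:=n\nm{G-1}_2,\qquad\alpha:=\nm\AR_2,\\
\QR:=\int P^2\bigl(H_{tt}^2+|\nabla_\om P_t|^2+nY^2+|L|^2\bigr),\\
\DR:=\QR+(\vk-1)J+\zeta n^2\int S^2,\qquad\HR:=\DR+X+\ve^2 .
\end{gathered}
\]
The measure $GP^2\mathrm dV$ is a function of $t$ times $P^{-m}\mathrm dt\rd\om$. We may therefore use Lemma \ref{lem:sphere} in \eqref{obata}. Also, \eqref{FG} gives $F-G=(s+1-G^2)/(2G)$ and hence $\nm{\Delta_VG}_2\ls T+\Theta+\ve$. With \eqref{blocks}, this yields
\begin{equation}\label{D}
\mu X+\zeta X^2\ls\DR\ls\ve\,(T+\Theta+\ve).
\end{equation}
We must bound $T+\Theta$ in terms of $\HR$.

\smallskip
\noindent\textit{Step 1. The gradient in $L^4$.}
By \eqref{FG}, $Ds=-2G\AR\,DG+2(F-G)DG$. Testing the equation for $G$ with $(s-s_0)_+$, where $s_0\ge0$, gives
\[
\int_{\{s>s_0\}}(F-G)\bigl(n(s-s_0)+2s\bigr)=\int_{\{s>s_0\}}G\bigl(\tau(s-s_0)+2\AR(DG,DG)\bigr).
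\]
The right side is $\ls(\ve+\alpha)\nm s_2$. Taking $s_0=0$, we get
\begin{equation}\label{T}
T\ls\Theta+\ve+\alpha .
\end{equation}
Now take $s_0=2\lambda^2$. Then $F-G\gs s$ on $\{s>s_0\}$, so $n\int_{\{s>2s_0\}}s^2\ls(\ve+\alpha)T/n$. Since $S\ls s$, it follows that
\begin{equation}\label{R}
R\ls X+(\ve+\alpha)\frac Tn .
\end{equation}

\smallskip
\noindent\textit{Step 2. The ends of the cylinder and the Hessian.}
Integrate $\partial_t(P^{1-n}S\sinh t)$ over $\CR$. Using $P_t/P=\tanh t-G_t/G$ and $GP^2\tanh^2t=GP^2-1/G$, we obtain
\[
(m-1)\int GP^2S=m\int\frac SG+2\int GP^2\,\nabla_\om P\cdot\nabla_\om P_t\,\tanh t+m\int P^2G_tS\tanh t .
\]
As $P^2G_t^2\le s$, this gives $J\ls X+\sqrt{\QR J}+\sqrt{RJ}$. Hence $J\ls\HR+R$.

By \eqref{sph1},
\[
\int P^2(\Delta_\om P)^2\ls\DR+J+n^2\int S^2 .
\]
Insert this in \eqref{blocks}, using $\sigma/\ell\ls\zeta\le1$. Insert it also in $N=Y+\Delta_\om P/m$, using $P\gs1$ and $n\int S^2\ls R$. The result is
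\begin{equation}\label{AN}
\alpha^2+n\nm N_2^2\ls\HR+R .
\end{equation}

\smallskip
\noindent\textit{Step 3. The local center.}
Since $\bar y=0$, Lemma \ref{lem:poin} and \eqref{center} give $n\nm y_2^2\ls\alpha^2$. Let $z:=\min\{1,\sqrt{F-1}\}$. By \eqref{center}, $z^2\ls y^2+S+N^2$, so
\[
n\nm z_2^2\ls\HR+R .
\]
From $F-1=(s+(G-1)^2)/(2G)$ and $G\asymp1$ we get
\[
|G-1|\ls z,\qquad s\ls z^2+zs .
\]
The first inequality and \eqref{T} imply $\Theta+T\ls\sqrt{n(\HR+R)}$. Thus \eqref{R} becomes $R\ls X+n^{-1/2}(\HR+R)$, and for large $n$ we conclude that $R\ls\HR$. The second inequality then gives
\[
I\ls n\nm z_2^2+\nm z_2\,T\ls\HR .
\]

Testing the equation for $G$ with $G$ gives
\[
n\int(G^2-1)=(n+2)\int s-2\int\tau G^2 .
\]
Together with Lemma \ref{lem:poin} for $G^2$, this shows that $\Theta\ls\sqrt I+I+\ve$. By \eqref{T} and \eqref{AN},
\begin{equation}\label{Theta}
T+\Theta\ls\sqrt\HR+\HR .
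\end{equation}

\smallskip
\noindent\textit{Step 4. Closing the estimate.}
Insert \eqref{Theta} in \eqref{D}. For small $\ve$ the terms containing $\DR$ can be absorbed, and
\begin{equation}\label{close}
\mu X+\zeta X^2\ls\DR\ls\ve^2+\ve\sqrt X+\ve X .
\end{equation}
If $\ve\ge c(\mu+\zeta)$ for a fixed small $c>0$, the proposition is trivial. Otherwise \eqref{close} forces $X\le1$. Then $\HR\ls X+\ve^2\ls1$, and either $\sqrt X\le\ve$ or $\mu\sqrt X+\zeta X^{3/2}\ls\ve$. In both cases
\[
\mu\sqrt\HR+\zeta\HR^{3/2}\ls\ve .
\]

\smallskip
\noindent\textit{Step 5. The distance to the bubble.}
It remains to show that $\nm{w-B}\ls\sqrt\HR$, and we may assume that $\HR$ is small. Let $\psi:=w/B=G^{(n-2)/2}$, and let $\psi_0$ be its mean for the probability measure $B^q\mathrm d\nu$. We have
\[
\frac1n\int B^2|\nabla\psi|^2\rd\nu=\frac{(n-2)^2}{4n}\int\frac s{G^2}\rd V\ls I .
\]
Lemma \ref{lem:poin} and the identity in \eqref{sobV}, both for $B$, give $\nm{w-\psi_0B}^2\ls\HR$. In particular $\psi_0\asymp1$. Furthermore, by \eqref{Theta},
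\[
\int\psi^q(\log\psi)^2B^q\rd\nu\ls\Theta^2\ls\HR .
\]
By Chebyshev's inequality, there is a point at which both $|\psi-\psi_0|$ and $\psi^{q/2}|\log\psi|$ are $\ls\sqrt\HR$. Hence $|\psi_0-1|\ls\sqrt\HR$.
\end{proof}

\section{Concentration}\label{s5}

We show that \eqref{nc} can fail only at a cost in both energy and residual. The proofs below do not use Section \ref{s4}.

\subsection{The energy threshold}

\begin{lemma}\label{lem:energy}
If $\nm u^2\le(1-\eta)E_*$, then $\int P^2\rd V\gs1$.
\end{lemma}

\begin{proof}
Put $\vk_1:=\min\{\vk,2\}$ and $E_1:=\vk_1^{(n-1)/2}$. For large $n$ and small $\ve$, we have $\xi:=\log(E_1/|V|)\ge\eta/2$. Inequality \eqref{sob} remains valid with $k/\vk_1$ in place of $k$. Applied to $w(t/\sqrt{\vk_1},\om)$, it gives
\[
\vk_1^{(n-1)/n}|V|^{1-2/n}\le\nm w^2+(\vk_1-1)\int P^2\rd V .
\]
Since $\nm w^2=|V|+O(\ve/n)$, we deduce that
\[
(\vk_1-1)\int P^2\rd V\ge|V|\,(e^{2\xi/n}-1)-O\Bigl(\frac\ve n\Bigr)\gs\frac\xi n .
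\]
On the other hand, $\vk_1-1\ls\log\vk_1=2(\xi+\log|V|)/(n-1)\ls\xi/n$.
\end{proof}

\subsection{The residual of a concentrated function}

\begin{lemma}\label{lem:conc}
If $\int P^2\rd V$ is below a sufficiently small constant depending on $\eta$, then
\[
\ve\gs\frac{\min\{n-d,\sqrt{n-d}\}}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\sup G$ and $\Omega:=\int G|\AR|^2\rd V$. By Lemma \ref{lem:max}, $G\gs\lambda$ outside a set of measure $O(1/n)$. Moreover $PN\ge\frac14$ wherever $P^2\le\frac12$. Hence $\int GP^2N^2\rd V\gs\lambda$.

Next, $\vk\ge1$ implies $\rho\ge-(n-d)/(d-1)$. Lemma \ref{lem:max} gives $\int GP^2S\rd V\ls\lambda\int P^2\rd V$. If the last integral is small, \eqref{obata} therefore yields
\begin{equation}\label{conc1}
\Omega+(n-d)\lambda\ls\lambda\ve^2+\ve\nm{\Delta_VG}_2 .
\end{equation}

We now estimate the variance of $F$. We have $\bar F\le2\lambda$ and $|DG|^2\le2FG$. Write $F=F_0+h$, where $F_0:=\min\{F,4\lambda\}$. By \eqref{FG}, $|DF_0|^2\le8\lambda G|\AR|^2$. Lemma \ref{lem:poin} and $\bar F_0\le2\lambda$ give
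\[
\lambda^2V(F>4\lambda)\ls\nm{F_0-\bar F_0}_2^2\ls\frac{\lambda\Omega}n .
\]
Test the equation for $G$ with $h$. Since $F-G\ge h$ where $h>0$,
\[
\begin{aligned}
n\nm h_2^2&\le\int\tau Gh\rd V+2\int_{\{F>4\lambda\}}|\AR|\,GF\rd V\\
&\ls\lambda\ve\nm h_2+\sqrt{\lambda\Omega}\,\Bigl(\nm h_2+\sqrt{\lambda\Omega/n}\Bigr).
\end{aligned}
\]
It follows that $\nm{F-\bar F}_2^2\ls(\lambda\Omega+\lambda^2)/n$.

The function $\Delta_VG=n(F-G)-\tau G$ has mean zero. Using Lemma \ref{lem:max} once more, we get
\[
\nm{\Delta_VG}_2\ls\sqrt n\,\bigl(\lambda+\sqrt{\lambda\Omega}\bigr).
\]
Insert this in \eqref{conc1} and absorb $\Omega$ by Young's inequality. Then $\lambda$ cancels, and $n-d\ls\ve\sqrt n+\ve^2n$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $c_0(\eta)$ below the lower bound in Lemma \ref{lem:energy} and below the threshold in Lemma \ref{lem:conc}. If \eqref{nc} holds, then Proposition \ref{prop:nc} and $\nm{w-u}\ls\ve$ give \eqref{main2}, and hence \eqref{main1}. By Lemma \ref{lem:energy}, this is always the case when $\nm u^2\le(1-\eta)E_*$.

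Suppose that \eqref{nc} fails. Then $E_*\le4$, so $\mu\ls1/n$. Since $\zeta\le(n-d)/n\le1$, Lemma \ref{lem:conc} gives
\[
\ve\gs\min\Bigl\{\mu,\frac{n-d}{\sqrt n}\Bigr\}+\zeta .
\]
As $\dd(u)\le3$, this proves \eqref{main1}.
\end{proof}

\section{The upper bounds and the optimal scales}\label{s6}

The lower bounds in Theorem \ref{thm:sharp} follow from Theorem \ref{thm:main}. We now prove the three upper bounds.

\subsection{Perturbations of a bubble}
For $u=(1+r)B$, the quotient $\Gamma(u)/\dd(u)$ tends to $\theta=4/(n-2)$ as $r\to0$. Next let
\[
\varphi:=(\cosh t)^{-\beta}\om_1,\qquad\beta^2:=\frac{(n-2)^2}4+k(d-1)=\frac{n^2}4+(\vk-1)(n-1),\qquad\beta>0 .
\]
Then $\LR\varphi=\frac{4\beta(\beta+1)}{n(n-2)}B^\theta\varphi$. The ratio $\varphi/B$ is bounded, and $\varphi$ is orthogonal to all functions of $t$. Thus $u=B+r\varphi$ is positive for small $r$, it satisfies $\dd(u)=|r|\nm\varphi$, and
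\[
\lim_{r\to0}\frac{\Gamma(u)}{\dd(u)}=1-\frac{n(n+2)}{4\beta(\beta+1)}\le1-\frac{n^2}{4\beta^2}\le\frac{4(\vk-1)}n .
\]
Therefore $c_1(M)\ls\mu/n$ for every $M>1$.

\subsection{Concentration away from the origin}
Assume that $M\ge(1+\eta)E_*$ and $(n-d)/\sqrt n\le\mu$. We show that $c_1(M)\ls(n-d)n^{-3/2}$. Since $E_*\le2$, we have
\[
\mu\ls n^{-1},\qquad n-d\ls n^{-1/2},\qquad k-1\ls n^{-1}.
\]
Below, $o(1)$ is uniform as $n\to\infty$. For $0<r<1$, put $\chi:=\cosh(\sqrt k\,t)$ and
\[
P:=\frac{\chi-r\om_1}{\sqrt{k(1-r^2)}},\qquad w:=P^{-(n-2)/2},\qquad\mathrm dV:=w^q\mathrm d\nu .
\]
The map
\[
z=\frac{\bigl(\om_1-r\chi,\ \sqrt{1-r^2}\,\sinh(\sqrt k\,t),\ \sqrt{1-r^2}\,(\om_2,\dots,\om_d)\bigr)}{\chi-r\om_1}
\]
is an isometry from $(\CR,P^{-2}g)$ onto the unit sphere $\S^d$ minus two points. Set
\[
\Pi:=\bigl(1+rz_1+\sqrt{1-r^2}\,z_2\bigr)\bigl(1+rz_1-\sqrt{1-r^2}\,z_2\bigr)=\frac{(1-r^2)^2}{(\chi-r\om_1)^2}.
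\]
Then $kP^2=(1-r^2)/\Pi$. From the first identity in \eqref{tau}, the function $K=\LR w/w^{q-1}$ is
\[
K=1-\frac{n-2}n\,(k-1)P^2-\frac{n-d}n\cdot\frac{2r(r+z_1)}\Pi .
\]

If $n>d$, choose $1-r^2=(n-d)/n$. If $n=d$, we will let $r\to1$. The density of $V$ relative to the uniform probability measure on $\S^d$ is
\[
k^{(d-1)/2}\,\frac{\gamma_d}{\gamma_n}\Bigl(\frac{k\Pi}{1-r^2}\Bigr)^{(n-d)/2}=(E_*+o(1))\,\Pi^{(n-d)/2}.
\]
Each factor of $\Pi$ has the form $1+z\cdot e$ with $|e|=1$, and $z\cdot e$ has density proportional to $(1-x^2)^{(d-2)/2}$. For each fixed $p$ and large $d$, it follows that $z_1$ and $\Pi-1$ are $O(d^{-1/2})$ in $L^p(\S^d)$, while $\Pi^{-1}$ is bounded in $L^p(\S^d)$. With $K_0:=1-2r^2(n-d)/n$, we obtain
\[
|V|=E_*+o(1),\qquad\int P^2\rd V\ls1-r^2,\qquad\nm{K-K_0}_2\ls\frac{1-r^2}n+\frac{n-d}{n^{3/2}} .
\]

Let $u:=K_0^{1/\theta}w$, and note that $K_0^{1/\theta}=1+o(1)$. Then $\nm u^2=E_*+o(1)$ lies in $[\frac12,M]$. Since $\LR u-u^{q-1}=K_0^{1/\theta}(K-K_0)w^{q-1}$, H\"older's inequality and \eqref{sob} give $\Gamma(u)\ls\nm{K-K_0}_2$. Finally, $\int u^2\rd\nu$ is small whereas $\int B^2\rd\nu\ge1$, so $\dd(u)\ge\frac12$. This proves the claim.

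\subsection{The degenerate case}
Let $\mathcal M$ be the set of all multiples of bubbles. The following lemma is a standard use of Ekeland's variational principle.

\begin{lemma}\label{lem:ekeland}
Let $u\ge0$, $\nm u_{L^q(\nu)}=1$ and $\delta:=\nm u^2-1\le(M-1)/4$. Then
\[
\delta\ge\frac{c_j(M)}{32}\operatorname{dist}(u,\mathcal M)^{j+1},\qquad j\in\{1,3\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varrho:=\operatorname{dist}(u,\mathcal M)$ is positive. Note that $\varrho\le2$. Apply Ekeland's principle to the nonnegative functional $\nm v^2-\nm v_{L^q}^2$ on the cone $v\ge0$. It gives $v\ge0$ with $\nm{v-u}\le\varrho/4$, with deficit at most $\delta$, and with slope at most $4\delta/\varrho$ along the cone.

Put $\tilde v:=v/\nm v_{L^q}$. The gradient at $v$ is $2\nm v_{L^q}(\tilde v-\LR^{-1}\tilde v^{q-1})$. Small steps against it stay in the cone, because $\LR^{-1}$ preserves positivity. Since $\frac12\le\nm v_{L^q}\le\frac32$, we get
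\[
1\le\nm{\tilde v}^2\le1+4\delta,\qquad\Gamma(\tilde v)\le\frac{4\delta}\varrho,\qquad\dd(\tilde v)\ge\frac\varrho2 .
\]
The definition of $c_j(M)$ concludes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:sharp}]
Only the upper bound for $c_3(M)$ at $\vk=1$ remains. At $(a,b)=(0,0)$, the translated solutions give $c_3(M)=0=\zeta$. For $a<0$, Li and Wei \cite[proof of Theorem 1.3]{LW} construct positive functions $u_i\to B$ such that, in our notation,
\[
\lim_{i\to\infty}\frac{\nm{u_i}^2\bigl(\nm{u_i}^2-\nm{u_i}_{L^q}^2\bigr)}{\operatorname{dist}(u_i,\mathcal M)^4}=\frac{8(n-d)(n+1)^2}{n(n-2)(n+2)^2(d+2)}\ls\frac\zeta n .
\]
Lemma \ref{lem:ekeland} gives $c_3(M)\ls\zeta/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first case, $\vk\to1/(1+a-b)>1$ and $E_*\to\infty$. In the second, $n=d$ and $\vk=(1-\frac{2a}{d-2})^{-2}$, so $\mu\sim4a/d$ and $E_*\to e^{2a}$. In the third, $n-d\to4|a|$, so $\zeta/n\sim4|a|\,d^{-3}$. In each case apply Theorem \ref{thm:sharp} with $\eta$ sufficiently small.
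\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991).
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984).
\bibitem{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001).
\bibitem{CLT} L. Chen, G. Lu, H. Tang, \emph{Stability for critical points of the Hardy--Littlewood--Sobolev inequality and a dual stability framework}, arXiv:2605.19288.
\bibitem{CFM} G. Ciraolo, A. Figalli, F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018).
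\bibitem{CG} G. Ciraolo, M. Gatti, \emph{On the stability of the critical $p$-Laplace equation}, preprint, 2025.
\bibitem{DK} N. De Nitti, T. K\"onig, \emph{Stability with explicit constants of the critical points of the fractional Sobolev inequality and applications to fast diffusion}, J. Funct. Anal. 285 (2023).
\bibitem{DSW} B. Deng, L. Sun, J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. 174 (2025).
\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025).
\bibitem{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016).
\bibitem{Ep} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, preprint, 1984.
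\bibitem{FS} V. Felli, M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations 191 (2003).
\bibitem{FG} A. Figalli, F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{FP} R. L. Frank, J. W. Peteranderl, \emph{Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{LW} H. Li, J. Wei, \emph{A lower bound for the stability constant in the Caffarelli--Kohn--Nirenberg inequality}, arXiv preprint, October 2026.
\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
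\bibitem{Tr} N. S. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{Wa} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010).
\bibitem{WW1} J. Wei, Y. Wu, \emph{On the stability of the Caffarelli--Kohn--Nirenberg inequality}, Math. Ann. 384 (2022).
\bibitem{WW2} J. Wei, Y. Wu, \emph{Stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve: critical points at infinity}, 2026.
\bibitem{ZZ24} Y. Zhou, W. Zou, \emph{Degenerate stability of critical points of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, preprint, 2024.
\bibitem{ZZ26} Y. Zhou, W. Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.
\end{thebibliography}
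\end{document}
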